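\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\fr}{\mathsf{Fr}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\uz}{\mathcal{U}_0}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
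\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\fil}{\mathrm{fil}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\title[Frobenius pushforwards on spherical varieties]{Uniformity of Frobenius pushforwards of line bundles on spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toric varieties, flag varieties, wonderful compactifications and determinantal varieties are all spherical. We prove that every spherical variety is $p$-uniform: there is a finite list of sheaves in characteristic zero such that, in large characteristic, the Frobenius pushforward of any line bundle is a direct sum of twists of their reductions. In particular, in the projective case the ranks of the indecomposable Frobenius summands, and their number up to twist, are bounded independently of $p$. We first use idempotents of the restricted enveloping algebra to cut the pushforward into pieces of bounded rank, and show that this boundedness characterizes spherical varieties. We then extend the pieces to a thickening of the zero section of the logarithmic cotangent bundle, where a vanishing theorem of Knop forces them to be rigid.
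\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic zero. Let $X$ be a spherical $G$-variety, that is, a normal $G$-variety on which a Borel subgroup has a dense orbit. Reducing $X$ to an algebraically closed field $\ff$ of characteristic $p$ gives a variety $X_\ff$ with its absolute Frobenius morphism $\fr$. If $\cL$ is a line bundle on $X_\ff$, then $\fr_*\cL$ has rank $p^{\dim X}$. We ask how its indecomposable summands depend on $p$.

In the known examples the same few sheaves occur for all large $p$, and only their multiplicities grow. On smooth toric varieties the summands are line bundles, by Thomsen \cite{Tho} and B\o gvad \cite{Bog}, and this property singles out the toric varieties among smooth projective ones \cite{Ach15}. On flag varieties the summands of $\fr_*\cO$ do not depend on $p\gg0$, by the work of Bezrukavnikov, Mirkovi\'c and Rumynin \cite{BMR,BM}. There are explicit lists for quadrics \cite{Ach12}, for the Grassmannians $\operatorname{Gr}(2,n)$ \cite{RSV}, and for some flag varieties of small rank \cite{Sam}. Raedschelders, \v Spenko and Van den Bergh \cite{RSV} named this phenomenon \emph{$p$-uniformity} and expressed the hope that it is a general principle. Their precise formulation, stated as a conjecture for invariant rings, asks for finitely many objects in characteristic zero whose reductions account for all Frobenius summands.

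Cai and Krylov \cite{CK} took up the question for the wonderful compactification of an adjoint group. Using idempotents of the restricted enveloping algebra, they decomposed $\fr_*\cL$ into vector bundles whose \emph{ranks} are bounded independently of $p$, and offered this as evidence for $p$-uniformity. A bound on ranks does not identify the bundles, since bundles of a given rank and Chern character generally have moduli. In this paper we prove $p$-uniformity itself, and we prove it for every spherical variety.

\begin{remark}
Some hypothesis on $X$ is needed. On an ordinary elliptic curve, $\fr_*\cO$ is a sum of $p$ pairwise non-isomorphic line bundles. Here the ranks are bounded, but no finite list exists.
\end{remark}

\subsection{Main results}

The phrase ``for almost all reductions'' is defined in \S\ref{ss:setup}. If $X$ is defined over $\mathbb{Q}$, it covers the reductions of $X$ to $\overline{\ff}_p$ for all but finitely many $p$. Our main result makes no assumption of smoothness or completeness.

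\begin{thmx}\label{thmA}
Let $X$ be a spherical variety over $k$. There are reflexive coherent sheaves $\cE_1,\dots,\cE_t$ on $X$ such that the following holds for almost all reductions. For every reflexive sheaf $\cL$ of rank one on $X_\ff$, there are a reflexive sheaf $\cM$ of rank one and integers $n_i\ge0$ with
\[
\fr_*\cL\cong\bigoplus_{i=1}^t\bigl((\cE_{i,\ff}\otimes\cM)^{\vee\vee}\bigr)^{\oplus n_i}.
\]
For $\cL=\cO$ one can take $\cM=\cO$. If $X$ is smooth, the $\cE_i$ can be chosen locally free. If $X$ is projective, they can be chosen so that all $\cE_i$ and $\cE_{i,\ff}$ are indecomposable.
\end{thmx}
\noindent
We prove Theorem~\ref{thmA} in \S\ref{ss:proofA}.

It is deduced from a finer statement about smooth projective toroidal varieties, or \emph{regular pairs} (Definition~\ref{def:regular}). Let $L_\lambda$, for $\lambda\in\Lambda/p\Lambda$, be the simple modules of the Frobenius kernel $G_1$. Let $\cF_\lambda(\cL)$ be the image in $\fr_*\cL$ of a primitive idempotent attached to $L_\lambda$.

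\begin{thmx}\label{thmB}
Let $(X,D)$ be a regular pair. There are finitely many vector bundles $\cE_i$ on $X$ such that, for almost all reductions and every $G$-linearized line bundle $\cL$ on $X_\ff$,
\[
\fr_*\cL\cong\bigoplus_{\lambda\in\Lambda/p\Lambda}\cF_\lambda(\cL)^{\oplus\dim L_\lambda},
\]
and each nonzero $\cF_\lambda(\cL)$ is the tensor product of some $\cE_{i,\ff}$ with a line bundle. The ranks of the $\cF_\lambda(\cL)$ are bounded by a constant depending only on the root system of $G$.
\end{thmx}
\noindent
This combines Proposition~\ref{prop:rank} and Theorem~\ref{thm:regular}.

The next result shows that spherical varieties are exactly the varieties for which this decomposition has bounded pieces.

\begin{thmx}\label{thmC}
A normal $G$-variety $X$ is spherical if and only if there is a constant which bounds the generic ranks of all $\cF_\lambda(\cO)$ for almost all reductions.
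\end{thmx}
\noindent
Theorem~\ref{thmC} is proved in \S\ref{ss:complexity}.

Finally, we record the consequence for graded rings, in the form used in \cite{RSV}.

\begin{thmx}\label{thmD}
Let $R=k[R_1]$ be a finitely generated normal graded domain of dimension at least two such that $\operatorname{Proj}R$ is spherical. There are finitely generated graded $R$-modules $M_1,\dots,M_t$ such that, for almost all reductions, $R_\ff^{1/p}$ is a direct sum of shifts of the $M_{i,\ff}$.
\end{thmx}
\noindent
Theorem~\ref{thmD} is proved in \S\ref{ss:applications}.

The key step is a rigidity statement. We do not show that $\cF_\lambda(\cL)$ is rigid on $X$. Instead we give it two further structures: the filtration by order of vanishing along the boundary, and an extension to a thickening of $X$ in its logarithmic cotangent bundle. The endomorphisms of the resulting object are logarithmic differential operators, and these have no higher cohomology by a theorem of Knop \cite{Kn}. Moreover, this vanishing can be detected on a thickening whose order does not depend on $p$. The summands in all characteristics are therefore rigid members of a single family of finite type, and such a family has finitely many rigid members up to isomorphism.

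The idea of obtaining rigid bundles by splitting an algebra of differential operators comes from \cite{BMR,BM} and from Kaledin \cite{Kal}. Our splitting module is a logarithmic form of the one of Ogus and Vologodsky \cite{OV} (see Schepler \cite{Sch}), and we build it by the exponential twisting of Lan, Sheng and Zuo \cite{LSZ}. The fact that logarithmic differential operators become Azumaya in a parabolic sense is due to Hablicsek \cite{Hab}; see also Barz \cite{Bar}. We prove the version that we need directly.

\begin{remark}
The proof does not describe the $\cE_i$ or give an effective lower bound on $p$. We do not show that the subset of the list which actually occurs is the same for all large $p$, as is known for $\fr_*\cO$ on flag varieties. We also make no claim about higher powers of Frobenius.
\end{remark}

\subsection{Structure of paper}

Section~\ref{s:prelim} fixes conventions and states the results that we quote. In \S\ref{s:idem} we bound the ranks of the $\cF_\lambda(\cL)$ and prove Theorem~\ref{thmC}. In \S\ref{s:log} we construct their rigid extensions. In \S\ref{s:finite} we place these extensions in one family and prove Theorem~\ref{thmB}. Theorems~\ref{thmA} and~\ref{thmD} follow in \S\ref{s:general}, which ends with examples. Two standard facts about families are kept for Appendix~\ref{s:appendix}.

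\section{Preliminaries}\label{s:prelim}

\subsection{Setup}\label{ss:setup}

Varieties are irreducible and separated, and $n=\dim X>0$. After passing to a finite cover, we assume that $G$ is the product of a simply connected semisimple group and a torus. We fix a maximal torus and a Borel subgroup $T\subset B\subset G$, and take the roots of $B$ to be negative. We write $\Lambda$ for the character lattice of $T$, $W$ for the Weyl group, and $\bb\subset\g$ for the Lie algebras of $B\subset G$.

Any finite collection of varieties, coherent sheaves and morphisms over $k$ has a model over a finitely generated subring $A\subset k$. A \emph{reduction} is a homomorphism from $A$ to an algebraically closed field $\ff$ of characteristic $p>0$. Base change is indicated by a subscript, which we drop when the field is clear.

\begin{definition}
A statement holds \emph{for almost all reductions} if, after replacing $A$ by a larger finitely generated subring of $k$, it holds for all reductions.
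\end{definition}

In particular, we may always assume that $p$ exceeds a given constant. Note also that every such $A$ admits a homomorphism to $\overline{\ff}_p$ for all but finitely many $p$.

\subsection{Frobenius morphism}

Let $X$ be smooth over $\ff$. For line bundles $\cL$ and $\cM$, the sheaf $\fr_*\cL$ is locally free, and the projection formula and duality give
\begin{equation}\label{eq:proj}
\fr_*(\cL\otimes\cM^{p})\cong\fr_*\cL\otimes\cM,\qquad
(\fr_*\cL)^\vee\cong\fr_*(\cL^{-1}\otimes\omega_X^{1-p}).
\end{equation}
We write $[p]=\{0,\dots,p-1\}$. If $x_1,\dots,x_n$ are \'etale coordinates, the monomials $x^a$ with $a\in[p]^n$ form a basis of $\fr_*\cO$.

\subsection{Representation theory of $G_1$}\label{ss:G1}

Over $\ff$, the representations of $G_1$ are the modules over the restricted enveloping algebra $\uz(\g)$. The simple modules $L_\lambda$ are indexed by $\Lambda/p\Lambda$. Choose a primitive idempotent $e_\lambda$ such that $\uz(\g)e_\lambda$ is the projective cover of $L_\lambda$. Then $\dim e_\lambda M=[M:L_\lambda]$ for every finite-dimensional module $M$. The unit of $\uz(\g)$ is a sum of orthogonal primitive idempotents, of which exactly $\dim L_\lambda$ are conjugate to $e_\lambda$.

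For $\chi\in\Lambda/p\Lambda$, put $Z'(\chi)=\Hom_{\uz(\bb)}(\uz(\g),\ff_\chi)$. This module has simple socle $L_\chi$, and its composition factors are of the form $L_{w\cdot\chi}$ with $w\in W$ \cite[II.9]{Jan}. The Cartan invariants of $\uz(\g)$ are bounded by a constant $d$ which depends only on the root system, and not on $p$ \cite[Theorem~6.1.1]{BNPPSS}. (That result concerns simple groups; the general case follows by taking tensor products.) Since $Z'(\chi)$ embeds in an indecomposable injective module, which is also projective, we obtain
\begin{equation}\label{eq:N}
\sum_{\chi\in\Lambda/p\Lambda}[Z'(\chi):L_\lambda]\le N\coloneqq d\,|W|\qquad\text{for all $p$ and $\lambda$.}
\end{equation}

\subsection{Regular pairs}

\begin{definition}\label{def:regular}
A \emph{regular pair} $(X,D)$ consists of a smooth projective spherical $G$-variety $X$ over $k$ and a $G$-stable simple normal crossing divisor $D=D_1+\dots+D_r$, with smooth irreducible components $D_i$, such that the action map
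\[
\g\otimes\cO_X\longrightarrow\cT\coloneqq\cT_X(-\log D)
\]
is surjective.
\end{definition}

Every spherical homogeneous space has a smooth projective toroidal compactification, and this compactification forms a regular pair with its boundary \cite{BB}, \cite[\S\S29--30]{Tim}. In a regular pair the orbit closures are smooth, and blowing up one of them gives another regular pair \cite[Corollary~3.2.2 and Proposition~2.3.2]{Bri07}. The main input that we quote is the following.

\begin{theorem}[{Knop \cite[Theorem~4.1]{Kn}; see also \cite[Introduction]{Bri09}}]\label{thm:knop}
If $(X,D)$ is a regular pair, then $H^i(X,\Sym^q\cT)=0$ for all $i>0$ and $q\ge0$.
\end{theorem}

\begin{lemma}\label{lem:envelope}
Let $X$ be a spherical variety, and let $X^\circ$ be the union of its $G$-orbits of codimension at most one. Then $X^\circ$ is isomorphic to a $G$-stable open subset of $X'$ for some regular pair $(X',D')$.
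\end{lemma}
\begin{proof}
Since $X$ has finitely many orbits, $X^\circ$ is open and its complement has codimension at least two. Start with a regular pair $(X',D')$ compactifying the open orbit. Each $G$-stable prime divisor of $X$ defines a valuation, whose center on $X'$ is an orbit closure. After blowing up the successive centers finitely many times, the center is a divisor \cite[Lemma~2.45]{KM}. Do this for each $G$-stable prime divisor in turn. The birational map $X\dashrightarrow X'$ is then a local isomorphism at the generic point of each of them. The largest open set on which it is an open immersion is $G$-stable, so it contains $X^\circ$.
\end{proof}

\subsection{Divisors and line bundles in large characteristic}\label{ss:model}

Fix a regular pair $(X,D)$. The open $B$-orbit, being homogeneous under a connected solvable group, is a product of an affine space and a torus. Hence $\Pic X$ is generated by the prime divisors in its complement. Choose very ample $G$-linearized line bundles $H_1,\dots,H_\ell$ generating $\Pic X$. We write $H^{u}=\bigotimes_jH_j^{u_j}$ for $u\in\mathbb{Z}^\ell$, and $\cO(1)=H_1\otimes\dots\otimes H_\ell$.

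Fix also a point $z\in X$ fixed by $B$. For each $D_i$ containing $z$, let $\gamma_i\in\Lambda$ be the weight of the conormal line of $D_i$ at $z$.

\begin{lemma}\label{lem:model}
There is an integer $u_0$ such that the following hold for almost all reductions.
\begin{enumerate}
\item $X_\ff$ is a smooth projective variety, $D_\ff$ is a simple normal crossing divisor with irreducible $G$-stable components $D_{i,\ff}$, and the action map is surjective.
\item $H^i(X_\ff,\Sym^q\cT)=0$ for all $i>0$ and $q\ge0$.
\item The $H_j$ generate $\Pic X_\ff$.
\item $H^i(X_\ff,H^u)=0$ if $i>0$ and $u_j\ge u_0$ for all $j$.
\item The $\gamma_i$ are linearly independent in $\Lambda/p\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is standard. For (3), spread out the description of the open $B$-orbit, the prime divisors in its complement, and their expressions in terms of the $H_j$.

For (2) and (4), note that if a vector bundle on $X_A$ has no higher cohomology, then neither do its reductions: its \v Cech complex is a bounded complex of flat $A$-modules. By surjectivity of the action map, $\Spec\Sym\cT$ is closed in $X_A\times\g_A^*$. Hence $\bigoplus_qH^i(X_A,\Sym^q\cT)$ is a finitely generated $\Sym\g_A$-module. For $i>0$, Theorem~\ref{thm:knop} shows that its generators are killed by a nonzero element of $A$, which we invert. This proves (2). Part (4) is Serre vanishing on the projective bundle $\mathbb{P}(\bigoplus_jH_j)$ over $X_A$.

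For (5), it suffices to show that the $\gamma_i$ are linearly independent in $\Lambda$. They are restrictions of characters of the stabilizer $P$ of $z$. As $P$ is parabolic, its characters are determined by their restrictions to $T$. Let $x_j$ be a local coordinate defining $D_j$ at $z$. Some element of $\g$ has value $x_j\partial/\partial x_j$ in the fiber of $\cT$ at $z$. It lies in the Lie algebra of $P$, and it acts on the conormal line of $D_i$ by a nonzero scalar if $i=j$ and by zero otherwise. This gives the independence.
\end{proof}

\section{Splitting via idempotents}\label{s:idem}

If $\cL$ is a $G$-linearized line bundle on a $G$-variety over $\ff$, then $\uz(\g)$ acts on its local sections, and the action commutes with multiplication by $p$th powers. Thus $\uz(\g)$ acts on $\fr_*\cL$ by $\cO$-linear maps. Following \cite{CK}, we put $\cF_\lambda(\cL)=e_\lambda\fr_*\cL$. By \S\ref{ss:G1},
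\begin{equation}\label{eq:decomp}
\fr_*\cL\cong\bigoplus_{\lambda\in\Lambda/p\Lambda}\cF_\lambda(\cL)^{\oplus\dim L_\lambda}.
\end{equation}
If $\cM$ is also linearized, then $\g$ kills the $p$th powers of its local sections, so
\begin{equation}\label{eq:twist}
\cF_\lambda(\cL\otimes\cM^p)\cong\cF_\lambda(\cL)\otimes\cM.
\end{equation}

\subsection{Bounding the ranks}

\begin{proposition}\label{prop:rank}
Let $(X,D)$ be a regular pair. For almost all reductions, $\rk\cF_\lambda(\cL)\le N$ for all $\lambda$ and all linearized line bundles $\cL$.
\end{proposition}
\begin{proof}
We compute the rank at $z$. Choose a regular system of parameters $x_1,\dots,x_n$ at $z$ such that $x_1,\dots,x_s$ define the components of $D$ through $z$, which we number $D_1,\dots,D_s$. The fiber of $\fr_*\cL$ is the $\uz(\g)$-module
\[
M=\cL_z/(x_1^p,\dots,x_n^p)\cL_z,
\]
and $\rk\cF_\lambda(\cL)=[M:L_\lambda]$.

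Since the $D_i$ are $G$-stable, $x^aM$ is a submodule for every $a\in[p]^s$. So $M$ has a filtration whose quotients are the modules
\[
M_a=x^aM\big/(x_1,\dots,x_s)x^aM,\qquad a\in[p]^s.
\]
Each $M_a$ is free of rank one over $\ff[x_{s+1},\dots,x_n]/(x_{s+1}^p,\dots,x_n^p)$. Let $\mathfrak{m}$ be the maximal ideal of this ring. Then $\bb$ preserves $\mathfrak{m}M_a$ and acts on $M_a/\mathfrak{m}M_a$ through $\chi_a=\chi+\sum_ia_i\gamma_i$, where $\chi$ is the weight of $\cL$ at $z$. Adjunction gives a homomorphism $M_a\to Z'(\chi_a)$ whose kernel lies in $\mathfrak{m}M_a$.

We claim that this kernel is zero. The Lie algebra $\g$ acts on $M_a$ by first-order differential operators, whose symbols span the tangent space of $D_1\cap\dots\cap D_s$ at $z$. Suppose that $f$ is a nonzero element of the kernel, of minimal $\mathfrak{m}$-adic order. Its leading form is a nonconstant polynomial with all exponents less than $p$, so it has a nonzero partial derivative. Some element of $\g$ therefore lowers the order of $f$, which is a contradiction.

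By Lemma~\ref{lem:model}(5), the $\chi_a$ are pairwise distinct modulo $p\Lambda$. Hence $[M:L_\lambda]\le\sum_a[Z'(\chi_a):L_\lambda]\le N$ by \eqref{eq:N}.
\end{proof}

\subsection{Varieties of positive complexity}\label{ss:complexity}

\begin{proof}[Proof of Theorem~\ref{thmC}]
If $X$ is spherical, generic ranks can be computed on the open orbit, and Proposition~\ref{prop:rank} applies to a compactification of that orbit.

In general, let $c$ be the minimal codimension of a $B$-orbit in $X$. We show that $\cF_0(\cO)$ has generic rank at least $p^c$ for almost all reductions, which proves the converse. Let $K$ be the function field of $X_\ff$. For almost all reductions, the derivations given by $\bb$ span a $K$-vector space of dimension $n-c$. This space is closed under brackets and $p$th powers. By Jacobson's Galois correspondence, $[K:K^\bb]=p^{n-c}$, so $[K^\bb:K^p]=p^c$.

The module $\uz(\g)\otimes_{\uz(\bb)}\ff$ is dual to $Z'(0)$. It therefore has simple head $L_0$ and is a quotient of $\uz(\g)e_0$. We get a $K^p$-linear embedding
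\[
K^\bb=\Hom_{\uz(\g)}\bigl(\uz(\g)\otimes_{\uz(\bb)}\ff,\,K\bigr)\hookrightarrow e_0K.
\]
The dimension of $e_0K$ over $K^p$ is the generic rank of $\cF_0(\cO)$.
\end{proof}

\section{Rigidity on the logarithmic cotangent bundle}\label{s:log}

Throughout \S\ref{s:log} and \S\ref{s:finite}, $(X,D)$ is a regular pair and $m=\dim G$. We consider only reductions which satisfy Lemma~\ref{lem:model} and Proposition~\ref{prop:rank} and have $p>\max(m,N,u_0)$. Put
\[
\cZ=\Sym\cT,\qquad\cI=\Sym^{>0}\cT,\qquad\cZ_q=\cZ/\cI^{q+1}.
\]
Thus $\cZ_m$ is the structure sheaf of the $m$th infinitesimal neighborhood of the zero section in the logarithmic cotangent bundle.

\subsection{A truncated Koszul complex}\label{ss:koszul}

The action map defines a Koszul complex $\cK$ of $\cZ$-modules, with $\bigwedge^j\g\otimes\cZ$ in cohomological degree $-j$. Give $\bigwedge^j\g\otimes\Sym^q\cT$ the internal degree $j+q$, which the differential preserves. Let $\overline{\cK}$ be the quotient of $\cK$ by its part of internal degree greater than $m$. This is a complex of $\cZ_m$-modules with terms $\bigwedge^j\g\otimes\cZ_{m-j}$, and it is defined over $A$. The inclusion of the term of cohomological degree zero and the projection to internal degree zero are maps of complexes
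\begin{equation}\label{eq:aug}
\cZ_m\longrightarrow\overline{\cK}\longrightarrow\cO,
\end{equation}
whose composite is reduction modulo $\cI$.

\begin{lemma}\label{lem:koszul}
The map $\cK\to\overline{\cK}$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Let $\mathcal{N}$ be the kernel of the action map. Locally $\g\otimes\cO\cong\mathcal{N}\oplus\cT$, and $\cK$ is the tensor product of $\bigwedge^\bullet\mathcal{N}$, with zero differential, and the Koszul resolution of $\cO$ over $\cZ$. So the cohomology of $\cK$ lies in internal degrees at most $\rk\mathcal{N}\le m$.
\end{proof}

\subsection{Filtered bundles}

For the rest of this section we work on $X_\ff$. For $c,a\in\mathbb{Z}^r$, let $D_{c>a}$ be the sum of those $D_i$ for which $c_i>a_i$.

\begin{definition}\label{def:filtered}
A \emph{filtered bundle} is a locally free $\cZ_m$-module $\cV$ of finite rank, together with submodules $\cV\langle c\rangle$ for $c\in\{0,\dots,p\}^r$, satisfying the following condition. Near every point there are a basis $(b_\nu)$ of $\cV$ and \emph{weights} $a(\nu)\in[p]^r$ such that
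\[
\cV\langle c\rangle=\bigoplus_\nu\cO(-D_{c>a(\nu)})\,\cZ_m\,b_\nu\qquad\text{for all }c.
\]
We call such a basis \emph{adapted}. Let $\sEnd^\fil(\cV)$ be the sheaf of $\cZ_m$-linear endomorphisms preserving all $\cV\langle c\rangle$. We call $\cV$ \emph{rigid} if
\[
H^i\bigl(X_\ff,\ \sEnd^\fil(\cV)\otimes_{\cZ_m}\overline{\cK}\bigr)=0\qquad\text{for all }i>0.
\]
\end{definition}

In an adapted basis, an endomorphism $b_\nu\mapsto\sum_\mu\varphi_{\mu\nu}b_\mu$ preserves the filtration if and only if
\begin{equation}\label{eq:fil}
\varphi_{\mu\nu}\in\cO(-D_{a(\nu)>a(\mu)})\,\cZ_m\qquad\text{for all }\mu,\nu.
\end{equation}
For necessity, take $c=a(\nu)$. For sufficiency, use the inequality $D_{c>a}+D_{a>a'}\ge D_{c>a'}$.

\begin{lemma}\label{lem:summand}
Let $\varepsilon$ be an idempotent global section of $\sEnd^\fil(\cV)$. Then $\varepsilon\cV$, with the submodules $\varepsilon\cV\langle c\rangle$, is a filtered bundle. It is rigid if $\cV$ is.
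\end{lemma}
\begin{proof}
A stalk of $\cV$ is a direct sum of filtered modules of rank one. The endomorphism ring of each is the stalk of $\cZ_m$, which is local. By the Krull--Schmidt theorem in the additive category of filtered modules, the stalk of $\varepsilon\cV$ is isomorphic to a partial sum. The resulting basis is adapted on a neighborhood, by coherence. For the last claim, $\sEnd^\fil(\varepsilon\cV)=\varepsilon\,\sEnd^\fil(\cV)\,\varepsilon$ is a direct summand of the $\cZ_m$-module $\sEnd^\fil(\cV)$.
\end{proof}

\subsection{Logarithmic differential operators}

Let $\cD$ be the enveloping algebra of the Lie algebroid $\cT$, that is, the sheaf of crystalline logarithmic differential operators. For a line bundle $\cL$, put $\cD_\cL=\cL\otimes\cD\otimes\cL^{-1}$. The order filtration on $\cD_\cL$ has associated graded $\Sym\cT$, so Lemma~\ref{lem:model}(2) gives
\begin{equation}\label{eq:Dvanish}
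H^i(X_\ff,\cD_\cL)=0\qquad\text{for }i>0.
\end{equation}
The $p$-curvature map $v\mapsto v^p-v^{[p]}$ is $p$-linear and has central image. It makes $\fr_*\cD$ a $\cZ$-algebra. The same is true of $\fr_*\cD_\cL$, since its local identifications with $\fr_*\cD$ differ by inner automorphisms.

By a \emph{chart} we mean an affine open set with \'etale coordinates $x_1,\dots,x_n$, such that $x_1,\dots,x_s$ define the components of $D$ meeting it and $x_{s+1},\dots,x_n$ are invertible. Charts cover $X_\ff$. On a chart, the commuting vector fields $\theta_j=x_j\partial/\partial x_j$ form a basis of $\cT$, and $\theta_j^{[p]}=\theta_j$. We write $\xi_j$ for $\theta_j$ regarded as an element of $\cZ$, and $y_j$ for $x_j$ regarded as an element of $\cO\subset\cZ$. Their images in $\fr_*\cD$ are $\theta_j^p-\theta_j$ and $x_j^p$. It follows that $\fr_*\cD$ is free over $\cZ$ on the chart, with basis $x^b\theta^v$ for $b,v\in[p]^n$.

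\begin{theorem}\label{thm:splitting}
For every line bundle $\cL$ on $X_\ff$ there is a filtered bundle $\cS_\cL$ with an action of $\fr_*\cD_\cL$ such that:
\begin{enumerate}
\item $\cS_\cL/\cI\cS_\cL\cong\fr_*\cL$ as $\fr_*\cD_\cL$-modules, and $\cS_\cL\langle c\rangle/\cI\cS_\cL\langle c\rangle\cong\fr_*\bigl(\cL(-\sum_ic_iD_i)\bigr)$;
\item the action induces an isomorphism $\fr_*\cD_\cL\otimes_\cZ\cZ_m\cong\sEnd^\fil(\cS_\cL)$;
\item $\cS_\cL$ is rigid.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Construction.} Recall the logarithmic Cartier isomorphism \cite[Theorem~9.14]{EV}. The kernel of $d\colon\fr_*\cO\to\fr_*\Omega^1(\log D)$ is $\cO$. The Cartier operator $C$ identifies closed logarithmic $1$-forms modulo exact ones with $\Omega^1(\log D)$, and $C(dx_j/x_j)=dx_j/x_j$.

Take a finite cover by charts. On a chart $U$, consider the closed form
\[
\omega_U=-\sum_j\frac{dx_j}{x_j}\otimes\xi_j\ \in\ \Gamma\bigl(U,\ \fr_*\Omega^1(\log D)\otimes\cT\bigr).
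\]
Its image under $C\otimes1$ is minus the identity of $\cT$, which does not depend on the chart. So on the affine intersections we can write $\omega_V-\omega_U=df_{UV}$, where $f_{UV}$ is a section of $\fr_*\cO\otimes\cT$. The \v Cech coboundary of $(f_{UV})$ is killed by $d$, so it is a $2$-cocycle with values in $\cT$. Since $H^2(X_\ff,\cT)=0$, we may change the $f_{UV}$ by sections of $\cT$ so that they form a cocycle.

Let $\cR$ be the sheaf of commutative rings $\fr_*\cO\otimes_\cO\cZ_m$. The $f_{UV}$ lie in the ideal $\cI\cR$, whose $(m+1)$st power is zero. As $p>m$, the units
\[
g_{UV}=\sum_{q=0}^m\frac{f_{UV}^{\,q}}{q!}
\]
are defined. They form a multiplicative cocycle and satisfy $dg_{UV}=g_{UV}(\omega_V-\omega_U)$. Hence the modules $\cR|_U$, with the flat $\cZ_m$-linear logarithmic connections $d+\omega_U$, glue to an invertible $\cR$-module $\cS_\cO$ with an action of $\fr_*\cD$.

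On a chart, the element $\theta_j$ of $\cD$ sends the basis vector $x^a$ of $\cR$ to $(a_j-\xi_j)x^a$. Since $\xi_j^p=0$ in $\cZ_m$, the element $\theta_j^p-\theta_j$ acts as $\xi_j$. So the action of $\fr_*\cD$ is compatible with the $\cZ$-module structure, and it factors through $\fr_*\cD\otimes_\cZ\cZ_m$.

Now put $\cS_\cL=\fr_*\cL\otimes_{\fr_*\cO}\cS_\cO$ and $\cS_\cL\langle c\rangle=\cS_{\cL(-\sum c_iD_i)}$. On a chart where $\cL$ is trivial, the monomials $x^a$ with $a\in[p]^n$ form an adapted basis. The weight of $x^a$ along the component $\{x_j=0\}$ is $a_j$. Since $g_{UV}\equiv1$ and $\omega_U\equiv0$ modulo $\cI$, part (1) holds.

\emph{Proof of (2).} This is local, so we work on a chart with $\cL=\cO$. The element $\eta_j=\theta_j+\xi_j$ of $\fr_*\cD\otimes_\cZ\cZ_m$ acts on $x^a$ by the scalar $a_j$. For $a\in[p]^n$, put
\[
\pi_a=\prod_j\bigl(1-(\eta_j-a_j)^{p-1}\bigr).
\]
This element fixes $x^a$ and kills the other basis vectors. For $v\in[p]^n$, the monomials $\eta^v$ are obtained from the $\theta^v$ by a unitriangular change of basis. The $\pi_a$ are obtained from the $\eta^v$ by an invertible matrix over $\ff_p$. So the elements $x^b\pi_a$, for $a,b\in[p]^n$, form a $\cZ_m$-basis of $\fr_*\cD\otimes_\cZ\cZ_m$.

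Let $a'\in[p]^n$ be congruent to $a+b$ modulo $p$. Then $a_j+b_j\ge p$ exactly when $a_j>a'_j$. Therefore $x^b\pi_a$ acts by
\[
x^a\longmapsto\Bigl(\prod_{j:\,a_j>a'_j}y_j\Bigr)x^{a'}
\]
and kills the other basis vectors. The $y_j$ with $j>s$ are units. By \eqref{eq:fil}, these maps form a $\cZ_m$-basis of $\sEnd^\fil(\cS_\cO)$.

\emph{Proof of (3).} By (2), we have $\sEnd^\fil(\cS_\cL)\otimes_{\cZ_m}\overline{\cK}\cong\fr_*\cD_\cL\otimes_\cZ\overline{\cK}$. Since $\fr_*\cD_\cL$ is locally free over $\cZ$, Lemma~\ref{lem:koszul} shows that this is quasi-isomorphic to $\fr_*\cD_\cL\otimes_\cZ\cK$. The latter complex lies in degrees $\le0$, and its terms are finite sums of copies of $\fr_*\cD_\cL$. By \eqref{eq:Dvanish}, it has no hypercohomology in positive degrees.
\end{proof}

\begin{corollary}\label{cor:lift}
Let $\cL$ be linearized and let $\lambda\in\Lambda/p\Lambda$. There is a direct summand $\cV$ of the filtered bundle $\cS_\cL$ which is rigid, has rank at most $N$, and satisfies $\cV/\cI\cV\cong\cF_\lambda(\cL)$.
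\end{corollary}
\begin{proof}
The Lie algebra $\g$ acts on $\cL$ by first-order differential operators with symbols in $\cT$. This gives ring homomorphisms
\[
\mathcal{U}(\g)\longrightarrow\Gamma(X_\ff,\cD_\cL)\longrightarrow\Gamma\bigl(X_\ff,\sEnd^\fil(\cS_\cL)\bigr)\longrightarrow\End(\fr_*\cL),
\]
whose composite is the action of \S\ref{s:idem}. So the projector onto $\cF_\lambda(\cL)$ lies in the image of the last map. The kernel of that map is a nilpotent ideal, because its elements send $\cS_\cL$ into $\cI\cS_\cL$. The projector therefore lifts to an idempotent $\varepsilon$. Take $\cV=\varepsilon\cS_\cL$, and apply Lemma~\ref{lem:summand} and Proposition~\ref{prop:rank}.
\end{proof}

\section{Finiteness of rigid summands}\label{s:finite}

\subsection{Removing $p$ from the filtration}

The filtration in Definition~\ref{def:filtered} has $p$ steps along each $D_i$. For a bundle of rank at most $N$, at most $N$ of these steps are nontrivial. We use this to encode the bundle as a module over a sheaf of algebras which is defined over $A$.

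Let $J=\{1,\dots,N\}^r$ and $\mathbf{1}=(1,\dots,1)\in J$. Let $\cA\subset\operatorname{Mat}_J(\cZ_m)$ be the subalgebra of matrices whose $(\sigma,\tau)$ entry lies in $\cO(-D_{\sigma>\tau})\cZ_m$. It is locally free of finite rank over $\cZ_m$, and hence over $\cO$. Write $\epsilon_\tau$ for its diagonal idempotents. We call a coherent $\cA$-module $\cP$ \emph{locally projective} if it is locally a direct summand of a free $\cA$-module. In that case
\[
E(\cP)\coloneqq\epsilon_{\mathbf{1}}\cP/\cI\epsilon_{\mathbf{1}}\cP
\]
is a vector bundle. Over a field, we call $\cP$ \emph{rigid} if $\sEnd_\cA(\cP)\otimes_{\cZ_m}\overline{\cK}$ has no hypercohomology in positive degrees.

\begin{lemma}\label{lem:order}
Let $\cV$ be a filtered bundle of rank at most $N$. There are $c(\tau)\in[p]^r$, for $\tau\in J$, such that $\cP=\bigoplus_{\tau\in J}\cV\langle c(\tau)\rangle$ is a locally projective $\cA$-submodule of $\cV^{\oplus J}$ with
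\[
\epsilon_{\mathbf{1}}\cP=\cV,\qquad\sEnd_\cA(\cP)\cong\sEnd^\fil(\cV).
\]
\end{lemma}
\begin{proof}
Near a point of $D_i$, the multiset of integers $a_i(\nu)$ is determined by the ranks of the successive quotients of the filtration in the $i$th direction. Since $D_i$ is connected, it does not depend on the point or the adapted basis. Choose elements $c_{i,1}<\dots<c_{i,N}$ of $[p]$ which include all of these integers, and put $c(\tau)=(c_{i,\tau_i})_i$.

Near a point outside $D_i$, the weights $a_i(\nu)$ can be changed at will. So we may assume that $a(\nu)=c(\tau(\nu))$ with $\tau(\nu)\in J$. Then $D_{c(\sigma)>a(\nu)}=D_{\sigma>\tau(\nu)}$, and locally
\[
\cP=\bigoplus_\nu\cA\epsilon_{\tau(\nu)}\,b_\nu.
\]
This shows that $\cP$ is a locally projective submodule, and that $\epsilon_{\mathbf{1}}\cP=\cV$. Finally, $\sHom_\cA(\cA\epsilon_\tau,\cA\epsilon_\sigma)=\epsilon_\tau\cA\epsilon_\sigma=\cO(-D_{\tau>\sigma})\cZ_m$. Comparison with \eqref{eq:fil} shows that the natural map $\sEnd^\fil(\cV)\to\sEnd_\cA(\cP)$ is an isomorphism.
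\end{proof}

\subsection{Boundedness}

Call a line bundle on $X_\ff$ \emph{normalized} if it is isomorphic to $H^u$ for some $u\in[p]^\ell$. Recall that a coherent sheaf $\cF$ is \emph{$\alpha$-regular} if $H^i(\cF(\alpha-i))=0$ for all $i>0$. This property passes to direct summands and extensions. It implies that $\cF(b)$ is globally generated and has no higher cohomology for $b\ge\alpha$.

\begin{lemma}\label{lem:regularity}
There is an integer $\alpha$, independent of the reduction, with the following property. If $\cL$ is normalized and $c\in[p]^r$, then the locally free $\cO$-module $\cS_\cL\langle c\rangle$ and its $\cO$-linear dual are $\alpha$-regular.
\end{lemma}
\begin{proof}
Put $\cL'=\cL(-\sum_ic_iD_i)$. The $\cI$-adic filtration of $\cS_\cL\langle c\rangle$ has quotients $\fr_*\cL'\otimes\Sym^q\cT$ for $0\le q\le m$. The bundles $\cO(D_i)$ and $\omega_X$ are fixed monomials in the $H_j$. So there is an integer $\beta$, independent of the reduction, such that both $\cL'$ and $\cL'^{-1}\otimes\omega_X^{1-p}$ have the form $H^u$ with all $|u_j|\le\beta p$. By \eqref{eq:proj}, it suffices to bound the regularity of $\fr_*H^u\otimes\mathcal{W}$ for such $u$, where $\mathcal{W}$ is $\Sym^q\cT$ or its dual.

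For $b>\beta$, all exponents of $H^u\otimes\cO(pb)$ are at least $p>u_0$. By Lemma~\ref{lem:model}(4) and \eqref{eq:proj}, the sheaf $(\fr_*H^u)(b)$ has no higher cohomology. On $X_A$, choose an exact sequence
\[
\cO(-b_n)^{\oplus h_n}\to\dots\to\cO(-b_0)^{\oplus h_0}\to\mathcal{W}\to0.
\]
It is locally split, so it stays exact after reduction and after tensoring with $\fr_*H^u$. Hence $(\fr_*H^u\otimes\mathcal{W})(b)$ has no higher cohomology for $b>\beta+\max_jb_j$. There are finitely many $\mathcal{W}$, and the lemma follows.
\end{proof}

\subsection{Rigid modules in a family}

\begin{proposition}\label{prop:finite}
Fix integers $\alpha$ and $\rho$. There are vector bundles $\cE_1,\dots,\cE_t$ on $X$ such that the following holds for almost all reductions. Let $\cP$ be a rigid locally projective $\cA_\ff$-module of rank at most $\rho$ over $\cO$, such that $\cP$ and its $\cO$-linear dual are $\alpha$-regular. Then $E(\cP)\cong\cE_{i,\ff}$ for some $i$.
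\end{proposition}
\begin{proof}
\emph{Step 1: a parameter scheme.} Since $\cP^\vee(\alpha)$ is globally generated, $\cP$ embeds in $\cO(\alpha)^{\oplus\rho}$. For $\alpha\le b\le\alpha+n$ we get
\[
0\le\chi(\cP(b))=h^0(\cP(b))\le\rho\,h^0\bigl(X_\ff,\cO(\alpha+b)\bigr),
\]
and the right side is bounded independently of the reduction. So only finitely many Hilbert polynomials occur. Moreover, $\cP$ is a quotient of $\cO(-\alpha)^{\oplus\chi(\cP(\alpha))}$. The vector bundles underlying our modules thus belong to the family parametrized by the locally free locus in a finite union of Quot schemes over $A$.

By Lemma~\ref{lem:hom}, the $\cA$-module structures on the members of this family are parametrized by a scheme $S$ of finite type over $A$. By Lemma~\ref{lem:open}, after replacing $S$ by an open subscheme we may assume that the universal module on $X_A\times_AS$ is locally projective. Every module in the statement is still the fiber at an $\ff$-point of $S$.

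Let $\cP_1$ and $\cP_2$ be the two pullbacks of the universal module to $X_A\times_AS\times_AS$, and let $\pi$ be the projection to $S\times_AS$. The sheaf $\cH=\sHom_\cA(\cP_1,\cP_2)$ is locally projective over $\cZ_m$, and its formation commutes with base change. So $\cH\otimes_{\cZ_m}\overline{\cK}$ is a bounded complex of vector bundles, and
\[
\mathcal{C}=R\pi_*\bigl(\cH\otimes_{\cZ_m}\overline{\cK}\bigr)
\]
is a perfect complex whose formation commutes with derived base change. Restricting $\mathcal{C}$ to the diagonal and applying semicontinuity, we see that the points of $S$ with rigid fiber form an open subset. Replace $S$ by this subset.

\emph{Step 2: local constancy.} Let $w$ be a point of the diagonal of $S\times_AS$. By rigidity, $\mathcal{C}\otimes^L\kappa(w)$ has no cohomology in positive degrees. On an affine neighborhood $V$ of $w$, we can therefore represent $\mathcal{C}$ by a complex of finite free modules in degrees $\le0$. After shrinking $V$, any given class in $H^0(\mathcal{C}\otimes^L\kappa(w))$ then lifts to $H^0(V,\mathcal{C})$.

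Over $w$, the modules $\cP_1$ and $\cP_2$ coincide. Their identity map defines a class in $H^0(\mathcal{C}\otimes^L\kappa(w))$, through the first arrow of \eqref{eq:aug}. Lift this class and apply the second arrow of \eqref{eq:aug}. We obtain a section of $\cH/\cI\cH$ over $\pi^{-1}(V)$, and hence a map of vector bundles $E(\cP_1)\to E(\cP_2)$ which is the identity over $w$. Since $\pi$ is proper, this map is an isomorphism over a neighborhood of $w$.

Letting $w$ vary, we obtain an open subset $\Omega\subset S\times_AS$ containing the diagonal, over each point of which $E(\cP_1)$ and $E(\cP_2)$ are isomorphic.

\emph{Step 3: from characteristic zero to characteristic $p$.} For $s\in S(k)$, let $\Omega(s)\subset S_k$ be the preimage of $\Omega$ under $s'\mapsto(s,s')$. This is an open neighborhood of $s$. The sets $\Omega(s)$ cover $S_k$, so finitely many of them, say $\Omega(s_1),\dots,\Omega(s_t)$, already do. Enlarge $A$ so that the $s_i$ come from sections of $S\to\Spec A$. Then the $\Omega(s_i)$ are defined as open subsets of $S$.

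The complement of their union has empty generic fiber. By Chevalley's theorem, it becomes empty after inverting a nonzero element of $A$. Now for every reduction and every $\ff$-point $s'$ of $S$ over it, the pair $(s_{i,\ff},s')$ lies in $\Omega$ for some $i$. We take $\cE_i$ to be $E$ applied to the fiber of the universal module at $s_i$.
\end{proof}

We can now complete the proof of Theorem~\ref{thmB}.

\begin{theorem}\label{thm:regular}
Let $(X,D)$ be a regular pair. There are vector bundles $\cE_1,\dots,\cE_t$ on $X$ such that the following holds for almost all reductions. Every line bundle $\cL$ on $X_\ff$ is isomorphic to $H^{u+pv}$ for some $u\in[p]^\ell$ and $v\in\mathbb{Z}^\ell$. For any such $u$ and $v$, any linearization of $\cL$ and any $\lambda$, the bundle $\cF_\lambda(\cL)$ is zero or isomorphic to $\cE_{i,\ff}\otimes H^v$ for some $i$.
\end{theorem}
\begin{proof}
The first claim is Lemma~\ref{lem:model}(3). By \eqref{eq:twist} we may assume that $v=0$, so that $\cL$ is normalized. Let $\cV$ be the rigid filtered bundle of Corollary~\ref{cor:lift}, and let $\cP$ be the module attached to it by Lemma~\ref{lem:order}. Then $\cP$ is rigid and locally projective, and $E(\cP)\cong\cF_\lambda(\cL)$. Its rank over $\cO$ is at most $\rho=N^{r+1}\rk\cZ_m$. As an $\cO$-module, it is a direct summand of $\bigoplus_\tau\cS_\cL\langle c(\tau)\rangle$. So $\cP$ and its dual are $\alpha$-regular, by Lemma~\ref{lem:regularity}. Neither $\alpha$ nor $\rho$ depends on the reduction, and Proposition~\ref{prop:finite} applies.
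\end{proof}

\section{Arbitrary spherical varieties}\label{s:general}

\subsection{The main theorem}\label{ss:proofA}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $j\colon X^\circ\to X$ and $(X',D')$ be as in Lemma~\ref{lem:envelope}. Let $\cE'_i$ be the bundles on $X'$ given by Theorem~\ref{thm:regular}, and put $\cE_i=j_*(\cE'_i|_{X^\circ})$. These sheaves are coherent and reflexive. For almost all reductions, $X_\ff$ is normal, the complement of $X^\circ_\ff$ has codimension at least two, and the $\cE_{i,\ff}$ are reflexive.

Let $\cL$ be reflexive of rank one on $X_\ff$. Its restriction to the smooth variety $X^\circ_\ff$ is a line bundle, which extends to a line bundle $H^{u+pv}$ on $X'_\ff$. By \eqref{eq:decomp} and Theorem~\ref{thm:regular},
\[
(\fr_*\cL)|_{X^\circ_\ff}\cong\bigoplus_i\bigl(\cE'_{i,\ff}\otimes H^v\bigr)^{\oplus n_i}\big|_{X^\circ_\ff}.
\]
Apply $j_*$, which commutes with $\fr_*$ and satisfies $j_*j^*\cL=\cL$. This gives the required isomorphism, with $\cM=j_*(H^v|_{X^\circ_\ff})$. If $\cL=\cO$, take $u=v=0$.

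If $X$ is projective, replace the $\cE_i$ by their indecomposable summands. The endomorphism algebra of each is then the sum of $k$ and a nilpotent ideal. By generic base change the same holds over $\ff$ for almost all reductions, so the $\cE_{i,\ff}$ are indecomposable.

If $X$ is smooth, then $\fr_*\cL$ is locally free and $\cM$ is invertible. An $\cE_i$ which is not locally free stays so in almost all reductions. It then never occurs, and can be removed from the list.
\end{proof}

\begin{corollary}
Let $X$ be a smooth projective spherical variety. For almost all reductions, the Frobenius pushforward of every line bundle on $X_\ff$ is the reduction of a vector bundle in characteristic zero. The number of isomorphism classes of indecomposable summands of $\fr_*\cO$, and their ranks, are bounded independently of the reduction.
\end{corollary}
\begin{proof}
In the proof above, $\cM$ is a monomial in the reductions of the line bundles $j_*(H_l|_{X^\circ})$, $1\le l\le\ell$. This gives the first claim. The second follows from Theorem~\ref{thmA} and the Krull--Schmidt theorem.
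\end{proof}

\subsection{Concrete applications}\label{ss:applications}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $X=\operatorname{Proj}R$, let $\cL$ be its tautological line bundle, and write $\Gamma_*(\cF)=\bigoplus_{b\in\mathbb{Z}}H^0(\cF\otimes\cL^b)$. For almost all reductions $R_\ff$ is normal. Sorting degrees by their residue modulo $p$ then gives, up to shifts,
\[
R_\ff^{1/p}\cong\bigoplus_{a=0}^{p-1}\Gamma_*(\fr_*\cL^a).
\]
On $X^\circ$, the bundle $\cL$ is a fixed monomial in the $H_j$. So for $0\le a<p$, the exponent $v$ attached to $\cL^a$ in the proof of Theorem~\ref{thmA} can be taken from a finite set independent of $p$. After adding the corresponding twists to the list, each $\fr_*\cL^a$ is a direct sum of copies of the $\cE_{i,\ff}$.

Put $M_i=\Gamma_*(\cE_i)$, which is a finitely generated reflexive $R$-module. For almost all reductions $M_{i,\ff}$ is reflexive with associated sheaf $\cE_{i,\ff}$, and is therefore equal to $\Gamma_*(\cE_{i,\ff})$.
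\end{proof}

\begin{example}
Every wonderful variety forms a regular pair with its boundary. So Theorem~\ref{thmB} applies to all the complete symmetric varieties of De Concini and Procesi, such as the varieties of complete quadrics. For the wonderful compactification of an adjoint group, the nonzero bundles $\cF_\lambda(\cL)$ are, up to isomorphism, the summands constructed in \cite{CK}. Up to twist, all of these are reductions of finitely many bundles in characteristic zero.
\end{example}

\begin{example}
Theorem~\ref{thmD} applies to the rings defined by the minors of a fixed size of a generic or generic symmetric matrix, to Pfaffian rings, and to the homogeneous coordinate rings of flag varieties. Theorem~\ref{thmA} applies to every normal reductive monoid, and in particular to the Vinberg monoid.
\end{example}

\appendix
\section{Algebraic tools}\label{s:appendix}

Let $Y\to S$ be a flat projective morphism of Noetherian schemes. Let $\cA$ be a sheaf of $\cO_Y$-algebras which is locally free of finite rank, and let $\cP$ be a vector bundle on $Y$.

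\begin{lemma}\label{lem:hom}
The functor sending an $S$-scheme $S'$ to the set of $\cA_{S'}$-module structures on $\cP_{S'}$ is represented by a scheme of finite type over $S$.
\end{lemma}
\begin{proof}
Homomorphisms between two vector bundles on $Y$ are represented by a scheme which is affine and of finite type over $S$ \cite[7.7.8]{EGA}. Apply this to $\cA\otimes\cP\to\cP$. The unit and associativity axioms are equalities between such homomorphisms, so they define a closed subscheme.
\end{proof}

\begin{lemma}\label{lem:open}
Suppose that $\cP$ is an $\cA$-module. The points of $S$ over which the geometric fiber of $\cP$ is locally projective form an open set, and $\cP$ is locally projective over this set.
\end{lemma}
\begin{proof}
Let $y\in Y$ lie over such a point. Projectivity descends along field extensions, so $\cP\otimes\kappa(y)$ is projective over $\cA\otimes\kappa(y)$. Choose a resolution $F_\bullet$ of $\cP_y$ by finite free $\cA_y$-modules, and let $Q$ be the kernel of $F_0\to\cP_y$. Since $\cP_y$ is free over $\cO_y$, so is $Q$, and $F_\bullet\otimes\kappa(y)$ resolves $\cP\otimes\kappa(y)$.

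Thus $\Hom_{\cA_y}(F_\bullet,Q)$ is a complex of finite free $\cO_y$-modules whose reduction to $\kappa(y)$ has $H^1=0$. By Nakayama's lemma, $\Ext^1_{\cA_y}(\cP_y,Q)=0$. So $F_0\to\cP_y$ splits, and the splitting extends to a neighborhood of $y$. The lemma follows because $Y\to S$ is a closed map.
\end{proof}

\begin{thebibliography}{BNPPSS}

\bibitem[Ach12]{Ach12} P.~Achinger, \emph{Frobenius push-forwards on quadrics}, Comm. Algebra \textbf{40} (2012), 2732--2748.

\bibitem[Ach15]{Ach15} P.~Achinger, \emph{A characterization of toric varieties in characteristic $p$}, Int. Math. Res. Not. (2015), 6879--6892.

\bibitem[Bar]{Bar} M.~Barz, \emph{Logarithmic de Rham stacks and non-abelian Hodge theory}, arXiv:2512.04300.

\bibitem[BNPPSS]{BNPPSS} C.~Bendel, D.~Nakano, B.~Parshall, C.~Pillen, L.~Scott and D.~Stewart, \emph{Bounding extensions for finite groups and Frobenius kernels}, arXiv:1208.6333; published as \emph{Bounding cohomology for finite groups and Frobenius kernels}, Algebr. Represent. Theory \textbf{18} (2015).

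\bibitem[BM]{BM} R.~Bezrukavnikov and I.~Mirkovi\'c, \emph{Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. \textbf{178} (2013), 835--919.

\bibitem[BMR]{BMR} R.~Bezrukavnikov, I.~Mirkovi\'c and D.~Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. \textbf{167} (2008), 945--991.

\bibitem[BB]{BB} F.~Bien and M.~Brion, \emph{Automorphisms and local rigidity of regular varieties}, Compositio Math. \textbf{104} (1996), 1--26.

\bibitem[B{\o}g]{Bog} R.~B\o gvad, \emph{Splitting of the direct image of sheaves under the Frobenius}, Proc. Amer. Math. Soc. \textbf{126} (1998), 3447--3454.

\bibitem[Bri07]{Bri07} M.~Brion, \emph{Log homogeneous varieties}, Actas del XVI Coloquio Latinoamericano de \'Algebra, Rev. Mat. Iberoamericana, Madrid, 2007, 1--39.

\bibitem[Bri09]{Bri09} M.~Brion, \emph{Vanishing theorems for Dolbeault cohomology of log homogeneous varieties}, Tohoku Math. J. \textbf{61} (2009), 365--392.

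\bibitem[CK]{CK} M.~Cai and V.~Krylov, \emph{Decomposition of Frobenius pushforwards of line bundles on wonderful compactifications}, arXiv:2209.01481.

\bibitem[EV]{EV} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, seconde partie}, Publ. Math. IH\'ES \textbf{17} (1963).

\bibitem[Hab]{Hab} M.~Hablicsek, \emph{Hodge theorem for the logarithmic de Rham complex via derived intersections}, arXiv:1503.00177.

\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kal]{Kal} D.~Kaledin, \emph{Derived equivalences by quantization}, Geom. Funct. Anal. \textbf{17} (2008), 1968--2004.

\bibitem[Kn]{Kn} F.~Knop, \emph{A Harish-Chandra homomorphism for reductive group actions}, Ann. of Math. \textbf{140} (1994), 253--288.

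\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[LSZ]{LSZ} G.~Lan, M.~Sheng and K.~Zuo, \emph{Nonabelian Hodge theory in positive characteristic via exponential twisting}, Math. Res. Lett. \textbf{22} (2015), 859--879.

\bibitem[OV]{OV} A.~Ogus and V.~Vologodsky, \emph{Nonabelian Hodge theory in characteristic $p$}, Publ. Math. IH\'ES \textbf{106} (2007), 1--138.

\bibitem[RSV]{RSV} T.~Raedschelders, \v S.~\v Spenko and M.~Van den Bergh, \emph{The Frobenius morphism in invariant theory}, Adv. Math. \textbf{348} (2019), 183--254.

\bibitem[Sam]{Sam} A.~Samokhin, \emph{The Frobenius morphism on flag varieties, II}, arXiv:1705.10187.

\bibitem[Sch]{Sch} D.~Schepler, \emph{Logarithmic nonabelian Hodge theory in characteristic $p$}, arXiv:0802.1977.

\bibitem[Tho]{Tho} J.~F.~Thomsen, \emph{Frobenius direct images of line bundles on toric varieties}, J. Algebra \textbf{226} (2000), 865--874.

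\bibitem[Tim]{Tim} D.~Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. 138, Springer, 2011.

\end{thebibliography}

\end{document}
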